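\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\gR}{\mathfrak R}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rk}{\operatorname{Rk}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
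\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The regular closure of the lamplighter]{Determining the regular closure of the lamplighter group algebra by first return maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the $*$-regular closure $\cR_\cA$ of a crossed product $\cA=C_K(X)\rtimes_T\Z$, where $T$ is a homeomorphism of a totally disconnected compact metrizable space $X$ with a full ergodic measure. Ara and Claramunt attached a maximal ideal of $\cR_\cA$ to each finite orbit of $T$. We give a presentation of $\cR_\cA$, valid over every field, prove that $\cR_\cA$ is unit-regular, and compute its ordered $K_0$-group, its ideals and its pseudo-rank functions. The maximal ideals correspond bijectively to the minimal subsets of $X$. As an application, the additive group generated by the $\ell^2$-Betti numbers of the lamplighter group is a real closed field, and every positive real algebraic number is such an $\ell^2$-Betti number.
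\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a countable group and $K$ a subfield of $\mathbb C$ stable under conjugation. The von Neumann dimensions of the kernels of matrices over $KG$ are called the \emph{$\ell^2$-Betti numbers arising from $G$}. They form a semigroup $\cC(G,K)$, which generates a subgroup $\cG(G,K)$ of $\R$. The lamplighter group $\Gamma=\Z_2\wr\Z$ has been the main test case for their study since Grigorchuk and \.Zuk \cite{GZ} found the value $1/3$ in $\cC(\Gamma,\Q)$. After Austin \cite{Aus} had obtained irrational values for other groups, Grabowski \cite{Gra} found a transcendental number in $\cC(\Gamma,\Q)$. He asked for a description of this set, and specifically whether it contains $\sqrt2$ (see \cite[Problem 4]{Gra} and the line following it). Ara and Claramunt \cite{AC3} gave many more examples, and showed that the group $\cG(\Gamma,\Q)$ contains an irrational algebraic number.

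The ring behind these numbers is the \emph{$*$-regular closure} $\cR_{KG}$, the smallest $*$-regular ring between $KG$ and the algebra $\cU(G)$ of affiliated operators \cite{LS,AG}. By work of Jaikin-Zapirain \cite{Jai}, $\cG(G,K)$ is the range of the canonical state on $K_0(\cR_{KG})$. Ara and Goodearl asked whether $\cR_{KG}$ is unit-regular for countable $K$ \cite[Question 6.4]{AG}, and computed the $*$-regular closure of one subalgebra of $K\Gamma$. Elek \cite{Elek} identified the rank completion of $\cR_{\mathbb C\Gamma}$.

The closest work to ours is \cite{AC2}, whose setting we adopt. Let $T$ be a homeomorphism of an infinite, totally disconnected, compact metrizable space $X$, and let $\mu$ be a full ergodic invariant probability measure. Let $\cA=C_K(X)\rtimes_T\Z$, where $C_K(X)$ consists of the locally constant functions with values in a field $K$. The shift on $\{0,1\}^\Z$ gives $\cA\cong K\Gamma$ in characteristic different from $2$. The measure determines a rank function on $\cA$, whose completion $\gR_{\rk}$ is a regular ring \cite{AC1}. If $K$ has a positive definite involution, then $\cA$ has a $*$-regular closure $\cR_\cA$ in $\gR_{\rk}$. For each $y\in X$, Ara and Claramunt construct large subalgebras $\cA_\infty\subseteq\cA$ and $\cR_\infty\subseteq\cR_\cA$. Their main theorem \cite[Theorem 1.1]{AC2} shows that, \emph{when $y$ is periodic} of period $l$, its orbit gives a quotient $M_l(K)$ of $\cR_\infty$ and a quotient $M_l(K(t))$ of $\cR_\cA$. Hence the finite orbits inject into the set of maximal ideals of $\cR_\cA$.

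Here we describe the whole of $\cR_\cA$, assuming neither periodic points nor an involution. Let $\Omega\subseteq X$ be the set of points which are recurrent in both directions. We enlarge $C_K(X)$ to an algebra $\cF$ of locally constant functions on $\Omega$ by allowing three operations: inverting a function on its support, composing with a first return map, and multiplying a matrix-valued function along a first return path (Definition \ref{def-F}). Let $\bB$ be the Boolean algebra of the sets $E$ with $\chi_E\in\cF$, and let $\cZ$ be the group of integer-valued functions spanned by their characteristic functions. Write $S_nf=\sum_{i=0}^{n-1}f\circ T^i$, and let $\cZ_b$ consist of those $f\in\cZ$ whose sums $S_nf$ are uniformly bounded.

\begin{theorem}\label{thm-main}
Let $X$, $T$ and $\mu$ be as above, and let $K$ be any field.
\begin{enumerate}[(i),leftmargin=1cm]
\item There is a smallest regular subring $\cR_\cA$ of $\gR_{\rk}$ containing $\cA$. It is the $*$-regular closure whenever $K$ has a positive definite involution. It has the presentation given in Definition \ref{def-R}, and so it does not depend on $\mu$.
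\item The ring $\cR_\cA$ is unit-regular, and $K_0(\cR_\cA)\cong\cZ/\cZ_b$ is a dimension group. The class of $f$ lies in the positive cone if and only if the sums $S_nf$ are uniformly bounded below. The ranks of the matrices over $\cA$ generate the same group as the numbers $\mu(E)$, $E\in\bB$.
\item The ideals of $\cR_\cA$ correspond bijectively to the ideals of $\bB$ which are invariant under first return maps.
\item For a minimal set $Y\subseteq X$, let $I_Y$ be the kernel of $\cA\to C_K(Y)\rtimes_T\Z$, and let $\ol I_Y$ be the ideal it generates in $\cR_\cA$. Then $Y\mapsto\ol I_Y$ is a bijection from the minimal sets onto the maximal ideals of $\cR_\cA$. The ring $C_K(Y)\rtimes_T\Z$ has a classical ring of quotients, and
$$\cR_\cA/\ol I_Y\cong Q_{\rm cl}\big(C_K(Y)\rtimes_T\Z\big).$$
\item The space of pseudo-rank functions on $\cR_\cA$ is affinely homeomorphic to the space of $T$-invariant probability measures on $X$.
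\end{enumerate}
\end{theorem}

For an orbit $Y$ of length $l$, the ring in (iv) is $M_l(K(t^l))$, and we recover the quotient found in \cite{AC2}. The statement of \cite{AC2} about $\cR_\infty$ is extended to all minimal sets in Proposition \ref{prop-Rinfty}. Since the full shift has continuum many minimal subsets, we obtain the following.

\begin{corollary}
The ring $\cR_\cA$ is simple if and only if $T$ is minimal, and then $\cR_\cA=Q_{\rm cl}(\cA)$. The ring $\cR_{K\Gamma}$ is unit-regular and has continuum many maximal ideals, of which only countably many come from finite orbits.
\end{corollary}

Thus the question of Ara and Goodearl has a positive answer for $\Gamma$; see Remark \ref{rem-groups} for further groups. For minimal $T$, the ranks generate the same group as the measures of the clopen sets. This extends the computation for odometers in \cite{AC3}. For the lamplighter group, our description leads to the next result, in which the numbers in positive characteristic are defined by the rank function of $\cA$.

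\begin{theorem}\label{thm-numbers}
Let $K$ be a field of characteristic different from $2$.
\begin{enumerate}[(i),leftmargin=1cm]
\item If $K$ is algebraic over a finite field, then $\cC(\Gamma,K)=\Q_{\ge0}$.
\item Otherwise $\cG(\Gamma,K)$ is a real closed subfield of $\R$, and $\cC(\Gamma,K)$ contains every positive real algebraic number.
\end{enumerate}
In particular, $\sqrt2$ is the von Neumann dimension of the kernel of a matrix over $\Z\Gamma$.
\end{theorem}

The contrast between (i) and (ii) can already be seen in an example of Grabowski and Schick \cite{GS}. In case (ii) we do not know whether every positive element of $\cG(\Gamma,K)$ lies in $\cC(\Gamma,K)$. So the general form of Grabowski's problem is answered here for the group $\cG(\Gamma,K)$, but not for the semigroup.

Several ingredients have earlier sources. First return towers were brought to crossed products by Putnam \cite{Put}, and our products along return paths extend the use of rational series in \cite{AG,AC2}. The proof of regularity combines Higman's linearization trick with a version, along orbits, of the classical reduction of matrix pencils. Bounds on off-diagonal ranks are used as for quasiseparable matrices \cite{EG}, and algebraic numbers are written as residues as in Furstenberg's work on diagonals \cite{Fur}.

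Section \ref{sec-prelim} fixes notation. In Section \ref{sec-model} we attach a ring $\cR(X)$ to every system $(X,T)$, without using a measure, and prove that it is regular. Section \ref{sec-structure} identifies it with $\cR_\cA$ and proves Theorem \ref{thm-main}. Section \ref{sec-lamp} proves Theorem \ref{thm-numbers}.

\section{Background and preliminaries}\label{sec-prelim}

\subsection{Regular rings and rank functions}\label{sub-regular}
Rings and subrings are unital. A ring $R$ is \emph{regular} if every element $m$ has an \emph{inner inverse} $m^-$, meaning that $mm^-m=m$. Then every rectangular matrix $m$ over $R$ has one too, and for each left module $N$ the kernel of $m$ on $N^n$ is $(1-m^-m)N^n$. We write $V(R)$ for the monoid of isomorphism classes of finitely generated projective left modules, with its algebraic preorder.

We use the following facts about a regular ring $R$ \cite[2.6, 2.8, 4.5, 17.12]{Goo}. Finitely generated projective modules are direct sums of principal left ideals, and $V(R)$ has the refinement property. The ring is unit-regular if and only if $V(R)$ is cancellative. The space of pseudo-rank functions is affinely homeomorphic to the space of states on $(K_0(R),[R])$. A \emph{rank function} is a faithful pseudo-rank function; an $n\times n$ matrix of rank $n$ for a rank function is invertible. The usual rank of a $K$-linear map is denoted by $\Rk$.

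\subsection{Rational closure}\label{sub-rational}
A subring $S\subseteq R$ is \emph{rationally closed} if every square matrix over $S$ which is invertible over $R$ is invertible over $S$. Regular subrings have this property. Cramer's rule \cite[Section 7.1]{Cohn} says that, if $r$ lies in the smallest rationally closed subring containing a given subring $S$, then $\operatorname{diag}(r,1,\dots,1)=UAV$ for some $n$, some $A\in M_n(S)$ and some $U,V\in GL_n(R)$.

\subsection{Crossed products and recurrence}
Unless stated otherwise, $K$ is any field and $T$ is any homeomorphism of a non-empty, totally disconnected, compact metrizable space $X$. In $\cA=C_K(X)\rtimes_T\Z$ we have $tft^{-1}=f\circ T^{-1}$. Suppose that $X$ is infinite and that $\mu$ is a full ergodic invariant probability measure. By \cite[Theorem 4.7 and Proposition 4.8]{AC1}, there is then a unique Sylvester matrix rank function $\rk$ on $\cA$ with $\rk(\chi_U)=\mu(U)$ for all clopen $U$. It is faithful, and the completion $\gR_{\rk}$ of $\cA$ is regular.

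Let $\Omega$ be the set of $x\in X$ such that each neighbourhood of $x$ contains $T^ix$ for some $i>0$ and for some $i<0$. It is an invariant Borel set containing all minimal sets. By Poincar\'e recurrence it has measure $1$ for every invariant probability measure. If $E$ is open in $\Omega$ and $x\in\Omega$, then $\{i\mid T^ix\in E\}$ is either empty or unbounded in both directions.

Let $E$ be clopen in $\Omega$, and write $E^c=\Omega\setminus E$. The function
$$k_E(x)=\min\{k\ge1\mid T^{-k}x\in E\}$$
is locally constant on $E$. The first return map $T_E$ is a homeomorphism of $E$, with inverse $x\mapsto T^{-k_E(x)}x$. Putting $E_k=k_E^{-1}(k)$, we obtain two partitions $\{E_k\}_{k\geq 1}$ and $\{T^{-k}E_k\}_{k\geq 1}$ of $E$.

\section{A dynamical model for the regular closure}\label{sec-model}

\subsection{The ring \texorpdfstring{$\cR(X)$}{R(X)}}
Let $C_K(\Omega)$ be the algebra of locally constant functions $\Omega\to K$. These may take infinitely many values. The \emph{relative inverse} $\ol f$ of $f$ is $1/f$ where $f\ne0$, and $0$ elsewhere. For $E$ clopen in $\Omega$, $a\in M_n(C_K(\Omega))$ and $f\in C_K(\Omega)$, put
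$$a_E(x)=a(T^{-1}x)\,a(T^{-2}x)\cdots a(T^{-k_E(x)}x),\qquad f^E(x)=f(T_Ex)\qquad(x\in E).$$
Functions defined on $E$ are always extended by zero. Both $a_E$ and $f^E$ are locally constant on $\Omega$.

\begin{definition}\label{def-F}
A subalgebra of $C_K(\Omega)$ is \emph{return-closed} if it contains $f^E$ and the entries of $a_E$ whenever it contains $\chi_E$, $f$ and the entries of $a$. Let $\cF^0$ be the smallest return-closed subalgebra containing the restrictions of the functions in $C_K(X)$. Let $\cF=\cF(X)$ be the smallest such subalgebra which is also closed under relative inverses. We write $\bB^0$ and $\bB$ for the Boolean algebras of sets whose characteristic functions lie in $\cF^0$ and $\cF$, respectively.
\end{definition}

Since $f\circ T_E^{-1}=(\chi_Ef+\chi_{E^c})_E$, a return-closed algebra containing $\chi_E$ is stable under composition with $T_E^{\pm1}$. In particular it is stable under $T^{\pm1}$.

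The ring $\cF$ is commutative and regular. For a matrix $m$ over $\cF$, the level sets of $x\mapsto\Rk m(x)$ lie in $\bB$, as one sees from the minors of $m$. A finitely generated projective $\cF$-module has the form $\bigoplus_i\chi_{F_i}\cF$. Passing to the partition generated by the $F_i$, we see that it is a direct summand of $\cF^c$ if its rank at every point is at most $c$.

\begin{definition}\label{def-R}
A homomorphism from $\cF\rtimes_T\Z$ to a ring $R$ is \emph{admissible} if the following hold over $R$, for all $n\ge1$, $a\in M_n(\cF)$ and $E\in\bB$:
\begin{enumerate}[leftmargin=1.4cm]
\item[(R1)] the matrix $1-at$ is invertible;
\item[(R2)] the element $t_E:=\chi_Et(1-\chi_{E^c}t)^{-1}\chi_E$ has an inverse $t_E^{-1}$ in $\chi_ER\chi_E$;
\item[(R3)] $\chi_Et(1-\chi_{E^c}at)^{-1}\chi_Ea=a_Et_E$.
\end{enumerate}
We denote by $\cR=\cR(X)$ the target of the universal admissible homomorphism. It is obtained by universally inverting the matrices $1-at$, then the elements $t_E+\chi_{E^c}$, and finally imposing (R3).
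\end{definition}

Taking $a=f+\chi_{E^c}$ in (R3) gives
\begin{equation}\label{eq-conj}
t_Ef=(f\circ T_E^{-1})\,t_E\qquad(f\in\chi_E\cF).
\end{equation}
The next lemma will be used to check admissibility.

\begin{lemma}\label{lem-tower}
If \textup{(R1)} holds in $R$, then for all $k\ge1$,
$$\chi_{E_k}t(1-\chi_{E^c}at)^{-1}\chi_Ea=\chi_{E_k}a_Et^k.$$
In particular $\chi_{E_k}t_E=\chi_{E_k}t^k$, and the two sides of \textup{(R3)} agree after left multiplication by $\chi_{E_k}$.
\end{lemma}

\begin{proof}
Put $g=\chi_{E^c}a$. We have
$$(1-gt)^{-1}=\sum_{j<k}(gt)^j+(gt)^k(1-gt)^{-1},\qquad t(gt)^j=(g\circ T^{-1})\cdots(g\circ T^{-j})t^{j+1}.$$
On $E_k$ the function $g\circ T^{-k}$ vanishes, and so does $\chi_E\circ T^{-j-1}$ for $j<k-1$. Only the term $j=k-1$ survives, and it gives the formula.
\end{proof}

For $x\in\Omega$, let $N_x$ be the space of sequences $v\colon\Z\to K$ with $v(i)=0$ for $i\ll0$. Set $(fv)(i)=f(T^ix)v(i)$ and $(tv)(i)=v(i-1)$.

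\begin{lemma}\label{lem-modules}
These formulas make $N_x$ an $\cR$-module. Consequently $\cF\rtimes_T\Z$ embeds in $\cR$.
\end{lemma}

\begin{proof}
The series $\sum_j(at)^jv$ is finite in each coordinate, which gives (R1). Lemma \ref{lem-tower} gives (R3). It also shows that $t_E$ acts as the shift along $\{i\mid T^ix\in E\}$. This set is empty or unbounded in both directions, so (R2) holds. Finally, $\cF\rtimes_T\Z$ acts faithfully on $\bigoplus_xN_x$.
\end{proof}

\begin{lemma}\label{lem-generation}
Let $S$ be a rationally closed subring of $\cR$ containing the image of $\cA$. Then $\cF^0\subseteq S$. If $S\cap\cF$ is closed under relative inverses, then $S=\cR$.
\end{lemma}

\begin{proof}
If $\chi_E\in S$, then $t_E^{\pm1}\in S$. By (R3) and the identity $f^E=t_E^{-1}ft_E$, the algebra $S\cap\cF$ is return-closed. So it contains $\cF^0$. Under the extra hypothesis it equals $\cF$, and then $S$ contains all the generators of $\cR$.
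\end{proof}

\subsection{Regularity}
We study linear equations with unknowns in an arbitrary left $\cR$-module $N$. All bijections in this subsection are additive and natural in $N$. First we pass from $\Omega$ to a subset $E$.

\begin{lemma}\label{lem-elim}
Let $E\in\bB$ and $g\in M_d(\chi_{E^c}\cF)$. The map $v\mapsto\xi=\chi_Ev$ is a bijection from $\{v\in N^d\mid\chi_{E^c}v=gtv\}$ onto $\chi_EN^d$. Under it,
$$\chi_Etv=ht_E\xi,\qquad\text{where } h=(g+\chi_E1_d)_E.$$
If $g=\chi_{E^c}1_d$, then $h=\chi_E1_d$.
\end{lemma}

\begin{proof}
The equation says that $(1-gt)v=\chi_Ev$. As $\chi_Eg=0$, the inverse map is $\xi\mapsto(1-gt)^{-1}\xi$. Now apply (R3) to $a=g+\chi_E1_d$.
\end{proof}

A \emph{pencil in $d$ unknowns} is a system $av+btv=0$, where $v\in N^d$ and $a,b\in M_{m\times d}(\cF)$ for some $m$. Call a functor of $N$ \emph{elementary} if it is isomorphic to a finite sum $\bigoplus_i\chi_{F_i}N$ with $F_i\in\bB$. The kernel of a matrix over $\cF$ is elementary, by Subsection \ref{sub-regular}. The following is the key step.

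\begin{proposition}\label{prop-pencil}
The solution functor of every pencil is elementary.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\geq1$, let $L(N)$ be the solution group, and put
$$c(x)=\dim\big(\operatorname{im}a(x)\cap\operatorname{im}b(x)\big)=\Rk a(x)+\Rk b(x)-\Rk\big(a(x)\ \ b(x)\big).$$
Then $c\le d$, and $E=\{x\mid c(x)<d\}$ belongs to $\bB$.

\smallskip
\noindent\emph{Step 1: restriction to $E$.} For $x\in E^c$, the matrices $a(x)$ and $b(x)$ are injective and have the same image. Put $g=-\chi_{E^c}a^-b$. Then $\chi_{E^c}a^-a=\chi_{E^c}1_d$ and $ag=-\chi_{E^c}b$. So $\chi_{E^c}(av+btv)=0$ is equivalent to $\chi_{E^c}v=gtv$. By Lemma \ref{lem-elim},
$$L(N)\cong\{(\xi,\eta)\in\chi_EN^d\oplus\chi_EN^d\mid a\xi+b\eta=0,\ \eta=ht_E\xi\}.$$

\noindent\emph{Step 2: removing one unknown.} Over the regular ring $\chi_E\cF$ we can write
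$$\ker(a\ \ b)=(\ker a\oplus\ker b)\oplus C.$$
The projective module $C$ has rank $c(x)\le d-1$ at $x\in E$, so it is a direct summand of $(\chi_E\cF)^{d-1}$. Kernels over a regular ring commute with tensor products. Hence there are matrices $P,Q$ and idempotent matrices $\varepsilon,e,e'$ over $\chi_E\cF$ such that the solutions of $a\xi+b\eta=0$ in $\chi_EN$ are parametrized bijectively by
$$\xi=Pw+u,\quad\eta=Qw+u',\qquad w\in\varepsilon N^{d-1},\ u\in eN^d,\ u'\in e'N^d.$$
Write $\wt m=m\circ T_E^{-1}$ and $p=\operatorname{diag}(\wt e,e')$. By (R2) and \eqref{eq-conj}, the column $z=(t_Eu,u')$ ranges bijectively over $pN^{2d}$. The remaining equation $\eta=ht_E\xi$ becomes
$$Hz=y(w),\qquad\text{where } H=(h\ \ {-1_d})\,p\ \text{ and }\ y(w)=Qw-h\wt Pt_Ew.$$
The matrix $H$ has entries in $\chi_E\cF$. Choose an inner inverse over this ring with $H^-=pH^-$. Then $(w,z)\mapsto(w,z-H^-y(w))$ identifies $L(N)$ with
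$$\{w\in\varepsilon N^{d-1}\mid(1-HH^-)y(w)=0\}\ \oplus\ \{z\in pN^{2d}\mid Hz=0\}.$$
The second summand is elementary.

\smallskip
\noindent\emph{Step 3: return to $\Omega$.} Counting $w=\varepsilon w$ among the equations, the first summand has the form $\{w\in\chi_EN^{d-1}\mid\alpha w+\beta t_Ew=0\}$ with $\alpha,\beta$ over $\chi_E\cF$. By the last case of Lemma \ref{lem-elim}, it is isomorphic to
$$\{v\in N^{d-1}\mid\chi_{E^c}(v-tv)=0,\ \alpha v+\beta tv=0\}.$$
This is the solution group of a pencil in $d-1$ unknowns, so the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{thm-regular}
Every finitely presented left $\cR$-module is isomorphic to a finite sum $\bigoplus_i\cR\chi_{F_i}$ with $F_i\in\bB$. In particular $\cR$ is regular, and each ideal of $\cR$ is generated by the idempotents $\chi_F$, $F\in\bB$, which it contains.
\end{theorem}

\begin{proof}
Call $r\in\cR$ \emph{linearizable} if there is a pencil with two distinguished unknowns $v,v'$ such that, in every module, each value of $v$ extends to exactly one solution, and in that solution $v'=rv$. Elements of $\cF$ are linearizable. So are $t$ and $t^{-1}$, by means of $v'=tv$ and $tv'=v$. Combining systems shows that the linearizable elements form a subring.

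Let $A$ be an invertible square matrix with linearizable entries. Take the equations $\sum_lA_{kl}w_l=\delta_{kj}v$ for all $k$, together with $v'=w_i$, and express each $A_{kl}w_l$ by its own pencil. This shows that $(A^{-1})_{ij}$ is linearizable. By Lemma \ref{lem-generation}, every element of $\cR$ is linearizable.

For a finitely presented module $M$, the functor $\operatorname{Hom}_\cR(M,-)$ is therefore the solution functor of a pencil. Proposition \ref{prop-pencil} and Yoneda's lemma give the first assertion. In particular $\cR/\cR r$ is projective for every $r$, so $\cR$ is regular. Finally, if $\cR r\cong\bigoplus_i\cR\chi_{F_i}$, then $r$ generates the same two-sided ideal as the $\chi_{F_i}$, namely the trace ideal of this projective module.
\end{proof}

\section{The regular closure \texorpdfstring{$\cR_\cA$}{} and its ideal structure}\label{sec-structure}

\subsection{Identification with the regular closure}

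\begin{theorem}\label{thm-identify}
Let $\gR$ be a regular ring containing $\cA$, complete with respect to a rank function $\rk$. Suppose that $\rk(\chi_U)=\mu(U)$ for all clopen $U$, where $\mu$ is a full invariant probability measure, and that
\begin{equation}\label{eq-full}
\rk(1-at)=n\qquad\text{for all } n\geq1 \text{ and } a\in M_n(C_K(X)).
\end{equation}
Then $\cA\subseteq\gR$ extends to an isomorphism from $\cR(X)$ onto a regular subring of $\gR$ which lies in every regular subring containing $\cA$.
\end{theorem}

\begin{proof}
Given $f\in C_K(\Omega)$, we can cover $\Omega$ by countably many disjoint clopen subsets $U_j$ of $X$ with $f$ constant on each $U_j\cap\Omega$. So $C_K(X)$ is dense in $C_K(\Omega)$ for the metric $\mu\{f\ne g\}$, which is the rank metric on $C_K(X)$. By continuity we obtain a homomorphism $C_K(\Omega)\rtimes_T\Z\to\gR$ with $\rk(f)=\mu\{f\ne0\}$. Also by continuity, \eqref{eq-full} holds for matrices over $C_K(\Omega)$. This gives (R1).

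The series $\sum_k\chi_{E_k}$ converges to $\chi_E$. So Lemma \ref{lem-tower} gives (R3) and $t_E=\sum_k\chi_{E_k}t^k$. As $\{T^{-k}E_k\}$ is also a partition of $E$, the element $\sum_kt^{-k}\chi_{E_k}$ is the inverse required in (R2). We obtain a homomorphism $\cR\to\gR$. Every non-empty set in $\bB$ is open in $\Omega$, and so has positive measure. By Theorem \ref{thm-regular} the homomorphism is injective, and we regard it as an inclusion.

Let $S\subseteq\gR$ be a regular subring containing $\cA$. Then $S\cap\cR$ is rationally closed in $\cR$. If $f\in S\cap\cF$, choose $s\in S$ with $f^3sf^3=f^3$. Then
$$fsf=\ol f^{\,2}f^3sf^3\ol f^{\,2}=\ol f,$$
so $\ol f\in S$. By Lemma \ref{lem-generation}, $\cR\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
We check \eqref{eq-full} in $\gR_{\rk}$. Let $U$ be a non-empty clopen set and $b=\chi_{X\setminus U}at$. By ergodicity,
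$$\rk(b^k)\le n\,\mu\big(X\setminus(U\cup\dots\cup T^{k-1}U)\big)\longrightarrow0.$$
Since $\rk(1-b)\ge\rk(1-b^k)$, we get $\rk(1-b)=n$, and so $\rk(1-at)\ge n-n\mu(U)$. As $X$ is infinite, $\mu(U)$ can be arbitrarily small. Thus Theorem \ref{thm-identify} applies.

If $K$ has a positive definite involution, then $\gR_{\rk}$ is $*$-regular with $\cA$ as a $*$-subring \cite[Theorem 4.9]{AC1}. The smallest regular subring containing $\cA$ is then stable under $*$, so it is the $*$-regular closure.
\end{proof}

\begin{remark}\label{rem-groups}
Let $G=H\rtimes\Z$, with $H$ a countable torsion abelian group. Let $K\subseteq\mathbb C$ be stable under conjugation and contain the values of all characters of $H$. Then $KG\cong C_K(\widehat H)\rtimes\Z$, and the rank function of $\cU(G)$ induces the Haar measure \cite[Section 5]{AC2}. A vector in the kernel of $1-at$ on $\ell^2(G)^n$ is determined by its restriction to the subgroup $H\rtimes k\Z$, which has index $k$. So this kernel has dimension at most $n/k$ for all $k$, and \eqref{eq-full} holds in $\cU(G)$. Hence $\cR_{KG}\cong\cR(\widehat H)$, and the results below on $\cR$ apply to $\cR_{KG}$. The extremality hypothesis of \cite[Theorem 5.12]{AC2} is not needed.
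\end{remark}

\subsection{Projective modules and rank functions}
We return to an arbitrary system $(X,T)$. For $f\in\cZ$ with $f\geq0$, let $[f]\in V(\cR)$ be the class of the diagonal idempotent matrix $e_f$ with entries $\chi_{\{f\ge j\}}$, $1\le j\le\max f$. The map $f\mapsto[f]$ is additive, and it is onto by Theorem \ref{thm-regular}. For $\phi\in\cZ$ put
$$\sigma(\phi)=\sup\{S_n\phi(x)\mid n\ge1,\ x\in\Omega\}.$$
A \emph{move} replaces $f$ by $f-\chi_F+\chi_{T_EF}$, where $F\subseteq E$ are in $\bB$ and $\chi_F\le f$. Moves preserve $[f]$, since $t_E\chi_Ft_E^{-1}=\chi_{T_EF}$.

\begin{theorem}\label{thm-compare}
For non-negative $f,g\in\cZ$, the following are equivalent:
\begin{enumerate}[(a),leftmargin=1cm]
\item $[f]\le[g]$;
\item $\sigma(f-g)<\infty$;
\item finitely many moves take $f$ to a function $f'\le g$.
\end{enumerate}
Moreover, $[f]=[g]$ if and only if $f-g\in\cZ_b$.
\end{theorem}

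\begin{proof}
(a)$\Rightarrow$(b). Let $P$ be the projection of $N_x$ onto the coordinates $0,\dots,n-1$, acting diagonally on powers of $N_x$. Consider the elements $r\in\cR$ for which $\Rk(Pr-rP)$ is bounded independently of $x$ and $n$. They form a subring containing $\cF$ and $t^{\pm1}$. It is rationally closed, because $PA^{-1}-A^{-1}P=A^{-1}(AP-PA)A^{-1}$. So it is all of $\cR$. By (a), $e_f=re_gs$ for some matrices $r,s$ over $\cR$. Therefore
$$S_nf(x)=\Rk(Pe_f)\le\Rk(Pr-rP)+\Rk(Pe_g)=\Rk(Pr-rP)+S_ng(x).$$

(b)$\Rightarrow$(c). The argument is a matching of brackets. Put $\phi=f-g$ and $C=\sigma(\phi)$. If $C\le0$ then $f\le g$. So suppose $C\ge1$; it suffices to lower the integer $C$ by one move. Take
$$E=\{\phi\ne0\},\qquad F=\{x\in E\mid\phi(x)>0>\phi(T_Ex)\}.$$
The corresponding move replaces $\phi$ by $\phi'=\phi-\chi_F+\chi_{T_EF}$, and $\phi'$ is positive only at points where $\phi$ is.

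Suppose that $\phi'$ has sum at least $C$ along an orbit segment. After shortening the segment, we may assume that $\phi'$, and hence $\phi$, is positive at its first point $x$ and at its last point $x'$. As $x\in E\setminus T_EF$, the move carries no unit into the segment. It carries one out exactly when $x'\in F$. So $\phi$ has sum exactly $C$ on the segment, and $x'\notin F$. But then $\phi(T_Ex')>0$, and prolonging the segment to $T_Ex'$ gives a sum greater than $C$. This contradiction proves $\sigma(\phi')<C$.

The implication (c)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(b) shows that $[f]=[g]$ implies $f-g\in\cZ_b$. Conversely, let $f-g\in\cZ_b$ and take $f'$ as in (c). Then $f-f'\in\cZ_b$, so $g-f'$ is a non-negative element of $\cZ_b$. By recurrence it is zero, and $[g]=[f']=[f]$.
\end{proof}

\begin{corollary}\label{cor-K0}
The ring $\cR$ is unit-regular. The group $K_0(\cR)\cong\cZ/\cZ_b$ is a dimension group, whose positive cone consists of the classes of the $\phi$ with $\sigma(-\phi)<\infty$. Its states are exactly the maps $\phi\mapsto\int\phi\,d\nu$, where $\nu$ is an invariant probability measure on $X$, and this correspondence is an affine homeomorphism.
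\end{corollary}

\begin{proof}
By Theorem \ref{thm-compare}, $V(\cR)$ embeds in $\cZ/\cZ_b$ as the stated cone. So it is cancellative, and $\cR$ is unit-regular. The order is unperforated, since $\sigma(m\phi)=m\sigma(\phi)$ for $m\geq1$. Refinement gives the Riesz property.

For invariant $\nu$ we have $\int\phi\,d\nu=\frac1n\int S_n\phi\,d\nu$, so integration defines a state. Conversely, let $\tau$ be a state. The function $U\mapsto\tau(\chi_{U\cap\Omega})$ on clopen subsets of $X$ extends to an invariant probability measure $\nu$. Each $E\in\bB$ is an increasing union of such sets $U\cap\Omega$, and $\nu(\Omega)=1$. Hence $\tau(\chi_E)\ge\nu(E)$. The same holds for $E^c$, so $\tau(\chi_E)=\nu(E)$. Thus $\tau\mapsto\nu$ is a continuous affine bijection between compact Hausdorff spaces.
\end{proof}

The next proposition completes the proof of parts (ii) and (v) of Theorem \ref{thm-main}. It is a version of Jaikin-Zapirain's result \cite[Corollary 6.2]{Jai} which needs no involution.

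\begin{proposition}\label{prop-values}
In the situation of Theorem \ref{thm-identify}, the group $\cG(\cA)$ generated by the ranks of the matrices over $\cA$ is generated by $\{\mu(E)\mid E\in\bB\}$.
\end{proposition}

\begin{proof}
Every rank is a sum of numbers $\mu(E)$, by Theorem \ref{thm-regular}. For the converse, call $r\in\cR$ \emph{definable} if some finite homogeneous linear system with left coefficients in $\cA$, and unknowns $v,v',w_1,\dots,w_k$ in $\cR$, has a solution set which projects onto $\{(v,rv)\mid v\in\cR\}$. As in Theorem \ref{thm-regular}, the definable elements form a rationally closed subring containing $\cA$. For $f\in\cF$, we have $v'=\ol fv$ if and only if $f^2v'=fv$ and $v'=fw$ for some $w$. So Lemma \ref{lem-generation} shows that every $r$ is definable.

Add the equation $v'=0$ to a system defining $r$, and then also the equation $v=0$. The two solution sets are finitely generated projective right $\cR$-modules, with dimensions in $\cG(\cA)$. Their quotient is the right annihilator of $r$. Hence $1-\rk(r)\in\cG(\cA)$.
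\end{proof}

\subsection{Ideals and minimal sets}
Call an ideal $\mathbf I$ of $\bB$ \emph{invariant under first return maps} if, for all $F\subseteq E$ in $\bB$, we have $F\in\mathbf I$ if and only if $T_EF\in\mathbf I$.

\begin{theorem}\label{thm-ideals}
The map $J\mapsto\{F\in\bB\mid\chi_F\in J\}$ is a lattice isomorphism from the ideals of $\cR$ onto the ideals of $\bB$ invariant under first return maps.
\end{theorem}

\begin{proof}
The map is well defined by \eqref{eq-conj}, and it is an order embedding by Theorem \ref{thm-regular}. Let $\mathbf I$ be invariant, and suppose that $\chi_D$ lies in the ideal generated by $\{\chi_F\mid F\in\mathbf I\}$. Then $[\chi_D]\le[n\chi_{D'}]$ for some $n$ and some $D'\in\mathbf I$. By Theorem \ref{thm-compare}, finitely many moves take $\chi_D$ to a function supported in $D'$. If the result of a move has support in $\mathbf I$, then $T_EF\in\mathbf I$ for the sets defining the move. So $F\in\mathbf I$, and the function before the move also has support in $\mathbf I$. Hence $D\in\mathbf I$, which proves surjectivity.
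\end{proof}

Before classifying the maximal ideals, we treat minimal systems.

\begin{proposition}\label{prop-minimal}
If $(X,T)$ is minimal, then $\cR(X)$ is simple and is the left and right classical ring of quotients of $\cA$.
\end{proposition}

\begin{proof}
Here $\Omega=X$, so $\cF=C_K(X)$ and $\cA\subseteq\cR$. A non-zero ideal contains $\chi_U$ for a non-empty clopen set $U$, and finitely many translates of $U$ cover $X$. So $\cR$ is simple.

Let $\Sigma$ be the multiplicative set of elements $1-\sum_{i=1}^mf_it^i$ with $f_i\in\cF$. They are invertible in $\cR$, by (R1) applied to companion matrices.

\smallskip
\noindent\emph{Claim.} For $a\in M_n(\cF)$ and a row $b\in\cA^{1\times n}$, there is $s\in\Sigma$ with $sb\in\cA^{1\times n}(1-at)$.

\smallskip
We compute modulo the left submodule $\cA^{1\times n}(1-at)$. For a row $c$ over $\cF$ we have $t^{-1}c\equiv t^{-1}cat=(ca)\circ T$. So $t^{-k}b$ is congruent to a row over $\cF$ for large $k$. As $t^k\Sigma t^{-k}=\Sigma$, we may assume that $b=c$ is such a row. Then $t^{-i}c\equiv c_i$, where $c_0=c$ and $c_{i+1}=(c_ia)\circ T$. For $j\le\infty$, let $V_j(x)\subseteq K^n$ be the span of $\{c_i(x)\mid i<j\}$. We have
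$$V_{j+1}(x)=Kc(x)+V_j(Tx)\,a(Tx).$$
So $V_j(Tx)=V_\infty(Tx)$ implies $V_{j+1}(x)=V_\infty(x)$. Choose $j<\infty$ and $x_0$ with $\dim V_j(x_0)$ as large as possible. Then $V_j=V_\infty$ on a neighbourhood of $x_0$. Every forward orbit enters this neighbourhood within a bounded time, so $V_m=V_\infty$ everywhere for some $m$. Hence $c_m=\sum_{i<m}f_ic_i$ with $f_i\in\cF$. The element $s=t^m(t^{-m}-\sum_{i<m}f_it^{-i})$ proves the claim.

\smallskip
Let $Q$ be the set of $r\in\cR$ such that for every $b\in\cA$ there is $s\in\Sigma$ with $sbr\in\cA$. Applying the definition twice shows that $Q$ is closed under sums and products. It contains $\cA$ and, by the claim, the entries of each $(1-at)^{-1}$. Return times to non-empty clopen sets are bounded, so $t_E^{\pm1}\in\cA$ by Lemma \ref{lem-tower}. Thus $Q=\cR$, and every element of $\cR$ has the form $s^{-1}b$ with $s\in\Sigma$ and $b\in\cA$.

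A non-zero-divisor of $\cA$ therefore has zero left annihilator in $\cR$, and so is invertible by unit-regularity. This shows that $\cR$ is the classical left ring of quotients. The anti-automorphism $ft^i\mapsto t^{-i}f$ shows that $\cA$ is also right Ore, and then the two rings of quotients coincide.
\end{proof}

\begin{theorem}\label{thm-maximal}
For each non-empty closed invariant set $Y\subseteq X$, restriction of functions induces a surjection $\rho_Y\colon\cR(X)\to\cR(Y)$. Its kernel is generated by the $\chi_E$ with $E\in\bB$ and $E\cap Y=\emptyset$. If $Y$ is minimal, the kernel is the ideal $\ol I_Y$ generated by $I_Y$. The map $Y\mapsto\ol I_Y$ is a bijection from the minimal sets onto the maximal ideals.
\end{theorem}

\begin{proof}
The set of recurrent points of $Y$ is $\Omega\cap Y$. Restriction to it commutes with the three operations of Definition \ref{def-F}, and $C_K(X)\to C_K(Y)$ is onto. If $f$ restricts to an idempotent, then the idempotent $f\ol f$ has the same restriction. It follows that restriction maps $\cF(X)$ onto $\cF(Y)$. The universal property now gives $\rho_Y$, and all the generators of $\cR(Y)$ lie in its image. The kernel is given by Theorem \ref{thm-regular} and Lemma \ref{lem-modules}.

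Let $Y$ be minimal, and let $E\in\bB$ miss $Y$. The compact set $Y$ lies in $E^c$, which is open in $\Omega$. So some clopen $U\subseteq X$ contains $Y$ and misses $E$, and $\chi_E=\chi_E\chi_{X\setminus U}\in\ol I_Y$. Thus $\ker\rho_Y=\ol I_Y$. This ideal is maximal by Proposition \ref{prop-minimal}. Distinct minimal sets are separated by a clopen set, so they give distinct ideals.

Now let $J$ be any proper ideal, and let $O$ be the union of the clopen sets $U\subseteq X$ with $\chi_{U\cap\Omega}\in J$. It is open and invariant, and $O\ne X$ by compactness. Choose a minimal set $Y\subseteq X\setminus O$. If $\chi_E\in J$, then $E\subseteq O$ because $E$ is open in $\Omega$, and so $E\cap Y=\emptyset$. By Theorem \ref{thm-regular}, $J\subseteq\ol I_Y$.
\end{proof}

Theorem \ref{thm-main} is now proved. When $K$ has a positive definite involution, the isomorphism in (iv) is a $*$-isomorphism, because an involution on a classical ring of quotients is determined by its restriction to the original ring.

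We finish by returning to the approximating algebras of \cite{AC2}, under the hypotheses of that paper. They are built from clopen sets $U_n$ decreasing to a point $y$, together with finite clopen partitions of $X\setminus U_n$. The points of $U_n$ which return to $U_n$ are divided into clopen sets $W$ according to their return time $|W|$ and their itinerary. If $h_W$ is the characteristic function of the tower over $W$, then
$$\cA_n\subseteq\cR_n\subseteq\prod_Wh_W\cA_n,\qquad h_W\cA_n\cong M_{|W|}(K),$$
where $h_W$ is a central element of $\cA_n$. One has $\cR_\infty=\bigcup_n\cR_n\subseteq\cR_\cA$. The $*$-algebra $\cA_\infty=\bigcup_n\cA_n$ is generated by $C_K(X)$ and the $\chi_Ut$ with $U$ clopen and $y\notin U$. See \cite[Section 3 and Proposition 4.3]{AC2}.

\begin{proposition}\label{prop-Rinfty}
Suppose that $y$ lies in a minimal set $Y$. Then $I_Y\subseteq\cA_\infty$. The ideal $\wt I_Y$ of $\cR_\infty$ generated by $I_Y$ equals $\cR_\infty\cap\ol I_Y$, and $\cR_\infty/\wt I_Y\cong\cA_\infty/I_Y$ is an ultramatricial algebra.
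\end{proposition}

\begin{proof}
If $U$ is clopen and misses $Y$, then $\chi_Ut^i=(\chi_Ut)(\chi_{T^{-1}U}t)\cdots(\chi_{T^{1-i}U}t)\in\cA_\infty$ for $i\geq1$. Taking adjoints as well, we get $I_Y\subseteq\cA_\infty$. By minimality, for each $n$ only finitely many $W$ meet $Y$, and their towers cover $Y$. Let $h_n$ be the sum of the corresponding $h_W$. Then $1-h_n\in I_Y$ and $\cR_n=h_n\cA_n\oplus(1-h_n)\cR_n$. The map $\rho_Y$ kills the second summand. It is injective on the first, because it is non-zero on each of its simple factors. Taking the union over $n$ gives the result.
\end{proof}

\section{The lamplighter group algebra}\label{sec-lamp}

In this section $\operatorname{char}K\neq2$, $X=\{0,1\}^\Z$, $(Tx)_i=x_{i+1}$, and $\mu$ is the uniform product measure. We identify $\cA$ with $K\Gamma$ and put
$$\cC=\cC(\Gamma,K)=\{n-\rk(A)\mid n\ge1,\ A\in M_n(\cA)\}.$$
For $K\subseteq\mathbb C$ stable under conjugation, these are the $\ell^2$-Betti numbers \cite[Section 6]{AC2}. By Proposition \ref{prop-values}, the group $\cG=\cG(\Gamma,K)$ is generated by $\mu(\bB)$. Let $\cG^0$ be the group generated by $\mu(\bB^0)$. We write $(\cF',\bB',\cG')$ for either of the triples $(\cF,\bB,\cG)$ and $(\cF^0,\bB^0,\cG^0)$. Cylinders and clopen subsets of $X$ are identified with their intersections with $\Omega$.

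\subsection{Screens and independent trials}
A non-empty word $u$ is a \emph{screen} for $f\in\cF$ if $f$ is constant on every cylinder $[w_-.w_+]$ such that both $w_-$ and $w_+$ contain $u$. Here $w_-$ ends at coordinate $-1$ and $w_+$ starts at coordinate $0$.

\begin{lemma}\label{lem-screen}
Any finitely many elements of $\cF$ have a common screen.
\end{lemma}

\begin{proof}
A word containing a screen is a screen, so it suffices to treat single functions. The functions having a screen form a subalgebra containing $C_K(X)$ and closed under relative inverses. We show that it is return-closed.

Let $u$ be a screen for $\chi_E$, $f$ and the entries of $a$, where $E\ne\emptyset$. As $E$ is open in $\Omega$, there is a word $v$ such that every occurrence of $v$ in a point $x\in\Omega$ covers a position $i$ with $T^ix\in E$. Suppose that $w_-$ and $w_+$ contain $uvu$, and let $x\in[w_-.w_+]$. Then every position from the last visit to $E$ before time $0$ to the first visit after time $0$ has a copy of $u$ on each side of it within $w_-w_+$. So $w_-.w_+$ determines these two visits and the values of $\chi_E$, $f$ and $a$ at all those positions. Hence $uvu$ is a screen for $f^E$ and for the entries of $a_E$.
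\end{proof}

Given $u$, let $W_-$ (respectively $W_+$) be the regular language of words in which $u$ occurs exactly once, as a prefix (respectively suffix). The cylinders $[w_-.w_+]$ with $w_\pm\in W_\pm$ partition $X$ up to a null set. So, if $u$ is a screen for $\chi_F$, then
\begin{equation}\label{eq-measure}
\mu(F)=\sum_{w_\pm\in W_\pm,\ [w_-.w_+]\subseteq F}2^{-|w_-|-|w_+|}.
\end{equation}

We record three more observations.

\begin{enumerate}[leftmargin=1.2cm]
\item[(O1)] \emph{Automata.} Let finitely many disjoint sets in $\bB'$ carry labels, and let $E\in\bB'$. For $x\in E$, read the labels of $T^{-k_E(x)}x,\dots,T^{-1}x$, skipping unlabelled points. The set of $x$ for which this word lies in a given regular language belongs to $\bB'$. Indeed, take a deterministic automaton for the language. Let $a(x)$ be the transition matrix of the label of $x$, or the identity if $x$ has no label. The characteristic function of our set is a sum of entries of $a_E$.

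\item[(O2)] \emph{Deleting coordinates.} For $D\in\bB'$, put $\pi(x)=((T_D^jx)_0)_{j\in\Z}$. This defines a continuous map $\pi\colon D\to\Omega$ with $\pi T_D=T\pi$. We have $f\circ\pi\in\cF'$ for all $f\in\cF'$. Indeed, this holds for $f\in C_K(X)$, and it passes to sums, products and, in the case of $\cF$, relative inverses. For the other two operations we have
$$f^E\circ\pi=(f\circ\pi)^{\pi^{-1}E},\qquad a_E\circ\pi=(a\circ\pi+\chi_{D^c}1_n)_{\pi^{-1}E}.$$

\item[(O3)] \emph{Positivity.} Suppose that $\gamma=q+\sum_i\mu(F_i)>0$, with $q\in\Q$ and finitely many $F_i\in\bB$. As $F_i$ is open in $\Omega$, there are clopen subsets $U_i$ of $X$ with $U_i\cap\Omega\subseteq F_i$ and $q'=q+\sum_i\mu(U_i)>0$. Then $\gamma=q'+\sum_i\mu(F_i\setminus U_i)$. In particular, every positive $\gamma\in\cG'$ is a sum of measures of sets in $\bB'$: using complements we may take $q\in\Z$, and then $q'$ is a sum of measures of cylinders.
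\end{enumerate}

\begin{lemma}\label{lem-trials}
Let $\gamma_1,\dots,\gamma_r\in\cG'$ be positive. There are $k\ge1$ and disjoint sets $A_1,\dots,A_r\in\bB'$ with $\mu(A_i)=2^{-k}\gamma_i$ and with the following property. If the points of $A_i$ are labelled $i$ and $A=\bigcup_iA_i$, then the labels of $T_A^jx$, $j\in\Z$, are independent for the normalized measure on $A$.
\end{lemma}

\begin{proof}
Merging labels preserves independence. So by (O3) we may assume that $\gamma_i=\mu(F_i)$ with $F_i\in\bB'$. Let $u$ be a screen for all the $\chi_{F_i}$. Choose distinct words $b_0,\dots,b_r$ of equal length and an integer $N>|uub_0|$. Consider the \emph{markers} $m_i=0^N1uub_i1$, of common length $\ell$. Distinct occurrences of markers never overlap, and no word in $W_\pm$ contains a marker.

For $1\le i\le r$, let $A_i$ be the set of $x\in\Omega$ such that $x_0x_1\cdots$ begins with a word
$$m_0\,w_-\,m_i\,w_+\,m_0,\qquad w_\pm\in W_\pm,\quad[w_-.w_+]\subseteq F_i.$$
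Such a word contains only the three markers displayed. So the corresponding cylinders are disjoint, and $\mu(A_i)=2^{-3\ell}\gamma_i$ by \eqref{eq-measure}. Conditionally on $m_0$ starting at $0$, the successive return words to $m_0$ are independent and identically distributed. Whether a visit to $m_0$ lies in $A_i$ depends only on its own return word. This gives the independence.

It remains to show that $A_i\in\bB'$. Let $R_i$ be the set of points beginning with $m_0$ whose forward return word lies in $m_0W_-m_iW_+$. It belongs to $\bB'$, by (O1) and stability under first return maps. Let $M$ be the clopen set where some marker starts at $0$, and let $D$ be the clopen set where no marker covers $0$. The map $\pi$ of (O2) deletes the markers. Therefore
$$A_i=R_i\cap T_M^{-1}\big(M\cap T^{-\ell}\pi^{-1}(F_i)\big)\in\bB'.\qedhere$$
\end{proof}

Let $\cC^0$ be the set of finite sums of numbers $\mu\{f=0\}$ with $f\in\cF^0$.

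\begin{proposition}\label{prop-field}
The groups $\cG$ and $\cG^0$ are subfields of $\R$. Moreover $\cC^0\subseteq\cC$, and every positive element of $\Q+\cC^0$ belongs to $\cC^0$.
\end{proposition}

\begin{proof}
Let $\alpha,\beta,\gamma\in\cG'$ be positive, and choose an integer $n$ with $n\gamma>\alpha+\beta$. Apply Lemma \ref{lem-trials} to $\alpha$, $\beta$ and $n\gamma-\alpha-\beta$. Then $\mu(A_1\cap T_A^{-1}A_2)=2^{-k}\alpha\beta/(n\gamma)$, so $\alpha\beta/\gamma\in\cG'$. As $1\in\cG'$, it is a field.

For $f\in\cF^0$, Lemma \ref{lem-generation} and Cramer's rule give a matrix $B\in M_n(\cA)$ with $n-\rk(B)=1-\rk(f)=\mu\{f=0\}$. So $\cC^0\subseteq\cC$.

Since $\Q\subseteq\cG^0$ and $\mu(\bB^0)\subseteq\cC^0$, (O3) shows that $\Q_{>0}\subseteq\cC^0$. Finally, apply (O3) to zero sets $F_i=\{f_i=0\}$ with $f_i\in\cF^0$. The set $F_i\setminus U_i$ is the zero set of $f_i+\chi_{U_i}$, and the last assertion follows.
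\end{proof}

\subsection{The values of the \texorpdfstring{$\ell^2$}{l2}-Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm-numbers}(i)]
By Proposition \ref{prop-field}, it suffices to show that $\mu(F)\in\Q$ for $F\in\bB$. The function $\chi_F$ is built from $C_K(X)$ in finitely many steps, so we may assume that $K$ is finite.

We refine the induction in Lemma \ref{lem-screen}. Each $f\in\cF$ has a screen $u$ such that, for $w_\pm$ containing $u$ and $\lambda\in K$, the condition $f|_{[w_-.w_+]}=\lambda$ is expressed by a monadic second-order formula about the finite word $w_-w_+$ and its marked position. This is clear for $f\in C_K(X)$, and it is preserved by pointwise operations. For $f^E$ and $a_E$, with the screen $uvu$, the formula for $\chi_E$ locates the next and the previous visit to $E$. This uses only positions with a copy of $u$ on both sides, where the earlier formulas are valid. The product defining $a_E$ is expressed by quantifying over its sequence of partial products, which take values in the finite set $M_n(K)$.

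By B\"uchi's theorem \cite{Buc}, a set of finite words defined by such a formula is a regular language. So the marked words in \eqref{eq-measure} form a regular language. Its length generating series lies in $\Q(z)$ and converges to $\mu(F)$ at $z=1/2$. Hence $\mu(F)\in\Q$.
\end{proof}

From now on $K$ is not algebraic over a finite field. Thus there is $\theta\in K^\times$ of infinite order, and its powers will serve as a counter.

\begin{lemma}\label{lem-sums}
Let $\Lambda$ be a finite alphabet, with heights $h(s)\in\Z$ and positive weights $p(s)\in\cG$ such that $\sum_sp(s)<1$. Extend $h$ additively and $p$ multiplicatively to words. For a regular language $L\subseteq\Lambda^*$ and $m\in\Z$, the sum
$$S=\sum_{w\in L,\ h(w)=m}p(w)$$
belongs to $\cG$. If the weights are rational, then $qS\in\cC^0$ for every rational $q>0$.
\end{lemma}

\begin{proof}
We work with $\cF^0$ if the weights are rational, and with $\cF$ otherwise. Choose a large integer $n$. Add a letter $\sharp$ of weight $1/n$, and one more letter which brings the total weight to $1$. Take sets $A_s$ for these weights from Lemma \ref{lem-trials}, and put $E=A_\sharp$.

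Let $R$ be the set of $x\in E$ for which the word of labels in (O1) is $\sharp w$ with $w\in L$, and let $Z\subseteq R$ be the subset where $h(w)=m$. By independence, $\mu(Z)=2^{-k}n^{-2}S$. Let $a$ equal $\theta^{h(s)}$ on $A_s$ for $s\in\Lambda$, and $1$ elsewhere. Then $Z$ is the zero set of
$$\chi_R(a_E-\theta^m)+\chi_{R^c}\in\cF'.$$
So $S\in\cG$. In the rational case choose $n$ with $qn\in\Z$. Then $qS$ is a positive integer multiple of $\mu(Z)\in\cC^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-numbers}(ii)]
Let $\Bbbk$ be either $\cG$ or $\Q$. Let $\alpha\in\R$ be algebraic over $\Bbbk$, with minimal polynomial $P$ of degree $d$. For a small rational $\epsilon>0$, choose $q\in\Q$ with $|q-\alpha|<\epsilon^2$. Since $\alpha$ is a simple root,
$$Q(z):=\frac{P(q+\epsilon z)}{\epsilon P'(q)}=z\big(1-\phi(z)\big),\qquad\phi(z)=\sum_{j=-1}^{d-1}c_jz^j,$$
with $c_j\in\Bbbk$ and $c_j=O(\epsilon)$. Fix $\epsilon<1$ so small that $\sum_j2^{|j|}|c_j|<1/2$. By Rouch\'e's theorem, $(\alpha-q)/\epsilon$ is the only zero of $Q$ in the closed unit disc. Hence
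\begin{equation}\label{eq-residue}
\frac{\alpha-q}{\epsilon}=\frac1{2\pi i}\oint_{|z|=1}\frac{zQ'(z)}{Q(z)}\,dz=\frac1{2\pi i}\oint_{|z|=1}Q'(z)\sum_{n\ge0}\phi(z)^n\,dz.
\end{equation}

Take $\Lambda=\{j\mid c_j\ne0\}$, $h(j)=j$ and $p(j)=|c_j|$. Let $L^+$ and $L^-$ be the regular languages of words with an even, respectively odd, number of letters $j$ such that $c_j<0$. Let $S_m^\pm$ be the corresponding sums in Lemma \ref{lem-sums}. The coefficient of $z^m$ in $\sum_n\phi^n$ is $S_m^+-S_m^-$. By \eqref{eq-residue}, $\alpha-q$ is a finite $\Bbbk$-linear combination of the numbers $S_m^\pm$.

For $\Bbbk=\cG$ we obtain $\alpha\in\cG$. So the field $\cG$ is algebraically closed in $\R$, and therefore real closed.

Now let $\Bbbk=\Q$ and $\alpha>0$. By Proposition \ref{prop-field} it suffices to show that $\alpha\in\Q+\cC^0$. Positive rational multiples of $S_m^\pm$ lie in $\cC^0$, by Lemma \ref{lem-sums}. For negative multiples we use
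$$-S_m^\pm=\sum_{m'>m}S_{m'}^\pm+\sum_{m'<m}S_{m'}^\pm-\frac12\Big(\frac1{1-\sum_j|c_j|}\pm\frac1{1-\sum_jc_j}\Big),$$
whose last term is rational. Give each $j\in\Lambda$ the new weight $2^jp(j)$, and add a letter $\diamond$ of height $-1$ and weight $1/2$. The total weight is less than $1$. A word $w\diamond^n$ with $w\in L^\pm$ and $n\ge1$ has height $m$ exactly when $h(w)=m+n$, and then its weight is $2^mp(w)$. Thus $2^m\sum_{m'>m}S^\pm_{m'}$ is a sum of the kind in Lemma \ref{lem-sums}, with rational weights. Reversing the signs of the heights gives the same for $2^{-m}\sum_{m'<m}S^\pm_{m'}$. So every rational multiple of $S_m^\pm$ lies in $\Q+\cC^0$, and hence so does $\alpha$.

For the last sentence of the theorem, take $K=\Q$ and $\alpha=\sqrt2$, and clear denominators.
\end{proof}

\end{document}
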